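# AVERAGING OF QUANTUM HAMILTONIAN FLOWS UNDER ARBITRARILY WEAK NOISE

Claude

*Autonomous unpublished manuscript*

We consider a quantum Hamiltonian system perturbed by white noise of intensity $\varepsilon$, on time intervals of order $1/\varepsilon$, as $\varepsilon$ and Planck's constant $\hbar$ tend to zero together. The classical limit is known to hold on bounded time intervals if $\varepsilon\gg\hbar^{4/3}$, and it can fail below this threshold. We show that the averaging principle holds far below it. With one degree of freedom, the limit from every initial state is the classical Markov process on the graph, including the delay at the vertex of an ergodic component, as long as $\varepsilon$ exceeds some power of $\hbar$. In a symmetric double well we find the limit for all noise intensities: exponentially weak noise moves the vertex of the graph. For ergodic geodesic flows no relation between $\varepsilon$ and $\hbar$ is needed, and every sequence of eigenfunctions becomes equidistributed before the noise changes its energy.

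**1. Introduction.** Consider the stochastic differential equation

$$dZ_t=\frac1\varepsilon v(Z_t)\,dt+dB_t,\qquad Z_t\in\mathbb T^2,\tag{1}$$

where $B_t$ is a Brownian motion, and $v$ is the Hamiltonian vector field of $H(z)=H_0(z)+a\cdot z$ with $H_0$ periodic. As $\varepsilon\to0$, the slow part of the motion converges to a Markov process on a graph. For $a=0$ this is due to Freidlin and Wentzell [11]. If the slope of $a$ is irrational, the flow has an ergodic component. Dolgopyat and Koralov [7] showed, under a Diophantine condition, that this component becomes a vertex at which the limiting process spends a positive proportion of time. They removed the condition in [8].

We ask whether the averaging principle survives quantization. Write $z=(x,p)\in\mathbb R^{2n}$, let $\mathrm{Op}$ be the Weyl quantization on $L^2(\mathbb R^n)$, and let $\hat H=\mathrm{Op}(H)$. A *state* is a nonnegative operator of trace one. The quantum counterpart of (1) is the Lindblad equation

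$$\frac{d\rho_t}{dt}=-\frac{i}{\varepsilon\hbar}[\hat H,\rho_t]-\frac1{2\hbar^2}\sum_j[L_j,[L_j,\rho_t]].\tag{2}$$

In the physical time $s=t/\varepsilon$, the diffusion coefficient is $\varepsilon$. We consider two cases.

(P) $H=H_0+a\cdot z$, where $H_0$ is smooth and $\mathbb Z^{2n}$-periodic. The $L_j$ are the $2n$ position and momentum operators. We put $M=\mathbb T^{2n}$ and $\nabla_*=\nabla$. For $n=1$ this is the quantization of (1).

(S) $H=|p|^2/2+V(x)$, where $V-|x|^2/2\in C_c^\infty(\mathbb R^n)$, and $L_j=x_j$. We put $M=\mathbb R^{2n}$ and $\nabla_*=\nabla_p$. This is the standard model of decoherence.

The Wigner function $W_t$ on $M$ is defined by $\int_MW_tf=\operatorname{tr}(\rho_t\mathrm{Op}f)$. Let $|z\rangle$ be the coherent state at $z$. The Husimi measure $\mu_t$ is the probability measure $(2\pi\hbar)^{-n}\langle z|\rho_t|z\rangle\,dz$, projected to $M$.

Let $\Phi_s$ be the classical flow and let $Xf=v\cdot\nabla f$. Norms of functions are taken in $L^2(M)$ unless indicated. Define

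$$\mathcal V=\{f\in L^2(M):\ \nabla_*f\in L^2(M),\ Xf=0\},\qquad \mathcal Q(f)=\tfrac12\|\nabla_*f\|^2 .$$

We give $\mathcal V$ the norm $(\|f\|^2+\mathcal Q(f))^{1/2}$ and denote by $P_t$ the semigroup of the closed form $(\mathcal Q,\mathcal V)$.

First let $n=1$, and assume that the critical points of $H$ are nondegenerate. Then $M$ consists of finitely many annuli of closed trajectories, critical points, separatrices, and at most one ergodic component $\mathcal E$ (see Arnold [1]). Collapse each closed trajectory, and each connected component of the complement of the annuli, to a point. This gives a graph $\mathbb G$ and a mapping $h:M\to\mathbb G$. We identify $f$ on $\mathbb G$ with $f\circ h$. On each edge we use the value $E$ of $H$ as a coordinate, and put

$$T(E)=\oint\frac{dl}{|\nabla H|},\qquad \alpha(E)=\oint\frac{|\nabla_*H|^2}{|\nabla H|}\,dl .$$

In this case $P_t$ is the transition semigroup of a process $Y_t$ on $\mathbb G$. Its generator is $\mathcal Lf=(\alpha f')'/(2T)$ on the edges. At an interior vertex $O$ the gluing condition is

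$$\sum_k\alpha_k(O)f_k'(O)=2\operatorname{Area}(h^{-1}(O))\,\mathcal Lf(O),$$

where the derivatives are taken along the edges, away from $O$. In case (P) this is the process of [7, 11].

We shall prove the following theorem.

THEOREM 1. *Let $n=1$, and let the critical points of $H$ be nondegenerate. Let $\varepsilon,\hbar\to0$ with $\varepsilon\ge\hbar^N$ for some fixed $N$. Take any initial states such that $h_*\mu_0$ converges weakly to a probability measure $\nu$, and let $Y_0$ have distribution $\nu$. Then, for $t>0$, the distribution of $Y_t$ has the form $h_*(w_t\,dz)$ with $w_t\in\mathcal V$, and the following hold.*

(a) *For each $t>0$, $h_*\mu_t$ converges weakly to the distribution of $Y_t$.*

(b) *$W\to w$ weakly in $L^2([t_1,t_2]\times M)$ whenever $0<t_1<t_2$.*

(c) *Suppose that $X$ has no eigenfunction in $H^1(M)$ with a nonzero eigenvalue. Then $\|W_t-w_t\|\to0$ for each $t>0$. In case* (S), *moreover,*

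$$\Big\|\rho_t-\int w_t(z)\,|z\rangle\langle z|\,dz\Big\|_{\rm tr}\to0 .$$

*In case* (S) *with a single well, the condition $\varepsilon\ge\hbar^N$ is not needed.*

In case (S), the assumption in (c) holds if the period $T(E)$ is not constant on any interval. Indeed, the angular Fourier coefficients of an $H^1$ eigenfunction are continuous in $E$, and they are then supported on nowhere dense sets. Part (c) says that no measurement distinguishes $\rho_t$ from a classical mixture, even if $\rho_0$ is an eigenstate or a superposition of distant wave packets.

Some lower bound on $\varepsilon$ is necessary when there are several wells. Consider case (S) with $n=1$. Let $V$ be even, with two nondegenerate minima at the level $E_0$, a nondegenerate maximum at the level $E_*$, and no other critical points. For $E_0\le E\le E_*$, let $\pm b(E)$ be the inner turning points, and put

$$S(E)=\int_{-b(E)}^{b(E)}\sqrt{2(V(x)-E)}\,dx .$$

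Given $\sigma\in[0,\infty]$, define $E_\sigma$ by $S(E_\sigma)=\sigma$, with $E_\sigma=E_0$ if $\sigma\ge S(E_0)$. Let $\mathbb G_\sigma$ be obtained from $\mathbb G$ by identifying the points of the two lower edges which have the same energy $E\ge E_\sigma$. On the identified part, the two values of $T$ are added, and so are those of $\alpha$.

THEOREM 2. *For this potential, let $\varepsilon,\hbar\to0$ with $\hbar\ln(1/\varepsilon)\to\sigma\in[0,\infty]$. Then parts* (a) *and* (b) *of Theorem 1 hold with $\mathbb G$ replaced by $\mathbb G_\sigma$.*

Thus the limit is the classical process exactly when $\sigma=0$.

We now turn to several degrees of freedom. Let $\mathcal D$ be the set of $f\in C_c^\infty(M)$ which are locally constant near the critical points of $H$ and are, near every other point, a smooth function of $H$.

THEOREM 3. *Let $n\ge1$. Take any sequence $\varepsilon,\hbar\to0$ and any initial states.*

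(a) *Along a subsequence, $W$ converges weakly in $L^2([t_1,t_2];H^1(M))$, for all $0<t_1<t_2$, to a nonnegative function $w$ with $Xw=0$.*

(b) *We have $w_t=P_{t-s}w_s$ for $0<s<t$ in each of the following cases: $\mathcal D$ is dense in $\mathcal V$ and $\varepsilon\ge\hbar^N$; or $H$ is single valued on $M$ and the functions $g(H)$, $g\in C_c^\infty(\mathbb R)$, are dense in $\mathcal V$.*

In particular, the limit never charges an unstable periodic orbit or any other set of measure zero. The assumptions in (b) are weak forms of the ergodic hypothesis. If there are further first integrals, as there may be in the presence of invariant tori, we only obtain (a).

The main examples of ergodic systems are geodesic flows. Let $\Sigma$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $(\varphi_j)$ be an isometric embedding of $\Sigma$ in a Euclidean space. Consider (2) on $L^2(\Sigma)$ with $\hat H=-\hbar^2\Delta/2$, so that $H=|p|^2/2$. The $L_j$ are now all the operators

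$$\varphi_j\qquad\text{and}\qquad K_j=-i\hbar\big(\nabla\varphi_j\cdot\nabla+\tfrac12\Delta\varphi_j\big).$$

Let $l_j$ be the symbols of the $L_j$, and let $\mathcal G=\frac12\sum_j\{l_j,\{l_j,\cdot\}\}$ be the generator of the corresponding classical noise. Here $\mathrm{Op}$ is any standard semiclassical quantization [20].

THEOREM 4. *Assume that the geodesic flow is ergodic, or that the curvature is nonpositive and the holonomy group is transitive on the unit sphere. Let $\varepsilon,\hbar\to0$ in an arbitrary way.*

(a) *For any initial states there is a subsequence along which*

$$\int\operatorname{tr}(\rho_t\mathrm{Op}f_t)\,dt\to\iint wf\,dz\,dt,\qquad f\in C_c^\infty((0,\infty)\times T^*\Sigma).$$

*The function $w$ is locally square integrable and depends only on $t$ and $|p|$. It satisfies the averaged equation $\frac d{dt}\int w_tg(H)=\int w_t\,\mathcal G(g(H))$ for $g\in C_c^\infty(\mathbb R)$.*

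(b) *Let $\rho_0=|\psi\rangle\langle\psi|$, where $-\hbar^2\Delta\psi=\psi$. Let $\bar f$ be the Liouville average of $f\in C_c^\infty(T^*\Sigma)$ over $\{|p|=1\}$. Then*

$$\lim_{\delta\to0}\ \limsup_{\varepsilon,\hbar\to0}\ \Big|\frac1\delta\int_0^\delta\operatorname{tr}(\rho_t\mathrm{Op}f)\,dt-\bar f\Big|=0 .$$

Part (b) is a form of quantum unique ergodicity under noise of arbitrarily small intensity. The holonomy is transitive, for example, if $\Sigma$ is locally irreducible and not locally symmetric [17].

The classical limit of (2) has been studied by Hernández, Ranard and Riedel [14], Galkowski and Zworski [12] and Smith [18], by comparing the quantum evolution with the Fokker–Planck equation. The error at physical time $s$ contains a term of the form $s\hbar^2\varepsilon^{-3/2}$, and the threshold $\varepsilon\sim\hbar^{4/3}$ is attained in an example [15]. At $s=1/\varepsilon$, such a bound is useful at best for $\varepsilon\gg\hbar^{4/5}$. We do not compare the two evolutions. We show that they have the same limit.

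Averaging of (2) over angles has been carried out formally in the physics literature (see, e.g., [2]). Fannjiang, Nonnenmacher and Wołowski [10] studied the relaxation of noisy quantum maps. Eswarathasan and Rivière [9] proved equidistribution of all initial data on negatively curved surfaces, under random potentials whose size is at least a power of $\hbar$.

Several ideas are borrowed from the classical theory. The role of $H^1$ first integrals goes back to Berestycki, Hamel and Nadirashvili [4], and the Dirichlet form approach to averaging to Barret and von Renesse [3]. The proof of Theorem 1(c) adapts an argument of Constantin, Kiselev, Ryzhik and Zlatoš [5]. We also use Nash's method [16] and a functional of Hérau [13].

The proof has two main ingredients. The first is an estimate on the purity of $\rho_t$ which is uniform in $\varepsilon$, $\hbar$ and the initial state. It is derived in Section 3. The second is the construction, in Section 4, of observables which are almost conserved. In Section 2 we prove Theorems 1 and 3, assuming these results. Theorems 2 and 4 are proved in Sections 5 and 6. The Appendix contains the remaining technical statements.

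**2. Proof of the main theorem.** Define $X_\hbar$ by $\mathrm{Op}(X_\hbar f)=\frac i\hbar[\hat H,\mathrm{Op}f]$, and let $\Delta_*=\nabla_*\cdot\nabla_*$. Equation (2) becomes

$$\partial_tW=-\varepsilon^{-1}X_\hbar W+\tfrac12\Delta_*W.\tag{3}$$

In both cases $H$ is the sum of a polynomial of degree at most two and a function $\int e^{i\eta\cdot z}m(d\eta)$, where the measure $m$ has finite moments of all orders. The polynomial contributes to $X_\hbar$ exactly as it does to $X$. The second term contributes

$$e^{i\xi\cdot z}\mapsto-\int\frac2\hbar\sin\Big(\frac{\hbar\,J\eta\cdot\xi}2\Big)e^{i(\xi+\eta)\cdot z}\,m(d\eta),\tag{4}$$

where $v=J\nabla H$. For fixed $\hbar$, this is a bounded skew-adjoint operator on $L^2(M)$. Thus (3) is a bounded perturbation of an equation with a Gaussian kernel, and it generates a contraction semigroup on $L^2(M)$.

The noise alone acts by averaging over conjugations with translations in phase space. By the Trotter formula, $\rho_t$ is therefore a state.

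We write $\mathcal S$ for the Schwartz space in case (S), and for $C^\infty(M)$ in case (P). The operators $\mathrm{Op}(e^{i\xi\cdot z})$ are unitary. Hence $\|\mathrm{Op}f\|$ is at most the $L^1$ norm of the Fourier transform of $f$, and

$$\Big|\int W_te^{i\xi\cdot z}dz\Big|\le1.\tag{5}$$

The measure $\mu_t$ is the convolution of $W_t$ with a Gaussian of variance $\hbar/2$. Therefore $\int W_tf=\mu_t(f)+O(\hbar)$ for $f\in\mathcal S$, uniformly in the state.

The following lemma is proved in Section 3.

LEMMA 2.1. *For each $\delta>0$ there is a constant $C_\delta$ such that, for all initial states, all $\hbar\le1$ and all $\varepsilon\le\delta/2$,*

$$\|W_\delta\|^2+\int_\delta^\infty\|\nabla W_t\|^2dt\le C_\delta .$$

Fix a sequence $(\varepsilon_k,\hbar_k)\to0$ and a sequence of initial states. We often omit the index $k$. Call $f\in C_c^\infty(M)\cap\mathcal V$ *admissible* if there are $f_k\to f$ in $\mathcal S$ such that

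$$\|[\hat H,\mathrm{Op}f_k]\|=o(\varepsilon_k\hbar_k).$$

The next lemma is proved in Section 4.

LEMMA 2.2. (a) *If $\varepsilon\ge\hbar^N$, then every $f\in\mathcal D$ is admissible.*

(b) *If $H$ is single valued on $M$, then $g(H)$ is admissible for $g\in C_c^\infty(\mathbb R)$, whatever the sequence.*

For $n=1$, let $\mathcal D(\mathbb G)\subset\mathcal D$ consist of the compactly supported functions on $\mathbb G$ which are smooth on the edges and constant near each vertex. The following classical facts are proved in Section A.1.

LEMMA 2.3. *The set $\mathcal D(\mathbb G)$ is dense in $\mathcal V$ and in $C_0(\mathbb G)$. The semigroup $P_t$ extends to a strongly continuous, positive contraction semigroup on $C_0(\mathbb G)$.*

By Lemma 2.1, we may pass to a subsequence along which $W^k\to w$ weakly in $L^2([t_1,t_2];H^1(M))$ for all $0<t_1<t_2$. Since the $\mu_t$ are probability measures, we have $w\ge0$ and $\int w_t\le1$.

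Multiply (3) by $\varepsilon$ and by a test function of $(t,z)$. By (4), $X_\hbar f\to Xf$ in $L^2(M)$ for $f\in\mathcal S$. In the limit we get $Xw=0$. This proves Theorem 3(a), and shows that $w_t\in\mathcal V$ for almost every $t$.

LEMMA 2.4. *Let $\mathcal A$ be a linear space of admissible functions, and let $\mathcal U$ be its closure in $\mathcal V$. Suppose that $w_t\in\mathcal U$ for almost every $t$. Then $w$ has a version which is continuous in $L^2(M)$ for $t>0$, and $w_t=P^{\mathcal U}_{t-s}w_s$ for $0<s<t$, where $P^{\mathcal U}$ is the semigroup of $(\mathcal Q,\mathcal U)$. For $f\in\mathcal A$, we have $\mu^k_t(f)\to\int w_tf$ for each $t>0$, and*

$$|\mu_t^k(f)-\mu_s^k(f)|\le\tfrac12|t-s|\,\|\Delta_*f\|_\infty+o(1),\tag{6}$$

*uniformly for $s,t$ in bounded subsets of $[0,\infty)$.*

PROOF. Take $f_k$ as in the definition of admissibility. Then

$$\frac d{dt}\int W^k_tf_k=\frac i{\varepsilon\hbar}\operatorname{tr}\big(\rho^k_t[\hat H,\mathrm{Op}f_k]\big)+\frac12\int W_t^k\Delta_*f_k=\frac12\mu_t^k(\Delta_*f)+o(1),$$

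uniformly in $t\ge0$. This gives (6). In the limit, it also gives

$$\frac d{dt}\int w_tf=-\frac12\int\nabla_*w_t\cdot\nabla_*f$$

in the sense of distributions on $(0,\infty)$. By density, this identity holds for all $f\in\mathcal U$.

Since $w\in L^2([t_1,t_2];\mathcal U)$, it is a variational solution of the parabolic equation associated with $(\mathcal Q,\mathcal U)$. Such a solution is continuous in $L^2(M)$ and is given by the semigroup. Finally, the weak convergence of $W^k$ and (6) imply the convergence of $\mu_t^k(f)$ for each $t>0$. $\square$

Theorem 3(b) follows from Lemmas 2.2 and 2.4 with $\mathcal U=\mathcal V$.

PROOF OF THEOREM 1. We apply Lemma 2.4 with $\mathcal A=\mathcal D(\mathbb G)$ and $\mathcal U=\mathcal V$. For a single well, all the functions in $\mathcal D(\mathbb G)$ have the form $g(H)$, and we use Lemma 2.2(b) instead of Lemma 2.2(a).

By (6), $\int w_sf\to\nu(f)$ as $s\to0$ for $f\in\mathcal D(\mathbb G)$. Since $\|w_s\|_{L^1}\le1$, the same holds for all $f\in C_0(\mathbb G)$. By Lemma 2.3, for $f\in\mathcal D(\mathbb G)$,

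$$\int w_tf=\int w_sP_{t-s}f\to\nu(P_tf)\qquad\text{as }s\to0 .$$

Thus $h_*(w_t\,dz)=\nu P_t$. The limit does not depend on the subsequence, which proves (b) and the vague convergence in (a).

In case (S) we must also check that no mass is lost. Apply (6) to $f=g(H/R)$, where $g\in C_c^\infty(\mathbb R)$, $0\le g\le 1$, and $g=1$ near zero. Since $\|\Delta_pf\|_\infty=O(1/R)$, the measures $\mu^k_t$ are tight, uniformly for bounded $t$. This proves (a). Part (c) is proved in Section A.2. $\square$

**3. Estimate on the purity.** In this section we prove Lemma 2.1. It is enough to consider finite mixtures of Schwartz vectors, for which $W_t\in\mathcal S$. Any other state is a limit of these in trace norm, and the estimate passes to the limit by lower semicontinuity.

Let $y(t)=\|W_t\|^2$. In case (S), this is the normalized purity $(2\pi\hbar)^{-n}\operatorname{tr}\rho_t^2$. Splitting the frequencies at $|\xi|=R$ and using (5), we get

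$$y\le CR^{2n}+R^{-2}\|\nabla W\|^2.\tag{7}$$

This holds for $R\ge1$ in case (P), and for all $R>0$ in case (S). Choosing $R$ so that the first term is $y/2$, we obtain

$$\|\nabla W\|^2\ge c\,y^{1+1/n},\tag{8}$$

provided, in case (P), that $y$ exceeds a constant. Note that (8) does not involve $\hbar$, and does not require $W$ to be positive.

In case (P), we have $y'=-\|\nabla W\|^2$. Therefore $y(t)\le C(1+t^{-n})$, and the lemma follows.

In case (S), the dissipation only controls $\nabla_pW$. We recover $\nabla_xW$ during one unit of fast time. Let $u(s)=W_{t+\varepsilon s}$, so that

$$\partial_su=-X_\hbar u+\tfrac\varepsilon2\Delta_pu,\qquad X_\hbar=p\cdot\nabla_x-\Theta_V .$$

After the Fourier transform in $p$, with dual variable $\zeta$, the operator $\Theta_V$ is multiplication by $\frac i\hbar\big(V(x+\hbar\zeta/2)-V(x-\hbar\zeta/2)\big)$. Hence

$$\nabla_pX_\hbar=X_\hbar\nabla_p+\nabla_x,\qquad \nabla_xX_\hbar=X_\hbar\nabla_x-\Theta_{\nabla V},\qquad \|\Theta_{\nabla V}u\|\le K\|\nabla_pu\|,$$

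where $K=\sup\|\nabla^2V\|$. Put $P=\nabla_pu$, $Q=\nabla_xu$ and $G=\Theta_{\nabla V}u$. Since $X_\hbar$ is skew-symmetric,

$$\begin{aligned}
(\|u\|^2)'&=-\varepsilon\|P\|^2,\\
(\|P\|^2)'&=-2\langle P,Q\rangle-\varepsilon\|\nabla_pP\|^2,\\
\langle P,Q\rangle'&=-\|Q\|^2+\langle P,G\rangle-\varepsilon\langle\nabla_pP,\nabla_pQ\rangle,\\
(\|Q\|^2)'&=2\langle Q,G\rangle-\varepsilon\|\nabla_pQ\|^2 .
\end{aligned}$$

The quadratic form $q_s(P,Q)=s\|P\|^2+s^2\langle P,Q\rangle+\frac3{10}s^3\|Q\|^2$ is bounded below by $c(s\|P\|^2+s^3\|Q\|^2)$. Dropping the nonpositive term which contains $q_s(\nabla_pP,\nabla_pQ)$, we find

$$\frac d{ds}\Big(\|u\|^2+\frac\varepsilon2q_s(P,Q)\Big)\le\frac\varepsilon2\Big(-\|P\|^2-\frac{s^2}{10}\|Q\|^2+Ks^2\|P\|^2+\frac35Ks^3\|P\|\|Q\|\Big).$$

The right-hand side is nonpositive for $s\le s_0$, where $s_0\in(0,1]$ depends only on $K$. Therefore

$$y(t+\varepsilon s)+c\,\varepsilon s^3\|\nabla W_{t+\varepsilon s}\|^2\le y(t),\qquad 0<s\le s_0.\tag{9}$$

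Let $Z(s)=\varepsilon^ny(\varepsilon s)$. By (8) and (9),

$$Z(r+s)+cs^3Z(r+s)^{1+1/n}\le Z(r),\qquad r\ge0,\quad 0<s\le s_0.\tag{10}$$

Taking $r=s=2^{-j-1}s_0$ gives

$$Z(2^{-j}s_0)\le\big(C8^jZ(2^{-j-1}s_0)\big)^{n/(n+1)} .$$

We iterate this inequality. Since $Z\le Z(0)<\infty$ and $n/(n+1)<1$, the dependence on $Z(0)$ disappears, and $Z(s_0)\le C$.

Now take $s=s_0$ in (10). Since $Z(js_0)\le C$ for $j\ge1$, the sequence $Z(js_0)^{-1/n}$ increases at each step by at least a positive constant. Thus $Z(js_0)\le Cj^{-n}$, that is,

$$y(t)\le Ct^{-n}\qquad\text{for }t\ge\varepsilon s_0 .$$

Finally, we integrate (9), with $s=s_0$, over $t\ge\delta/2$. The result is

$$c\,\varepsilon s_0^3\int_{\delta}^\infty\|\nabla W_t\|^2dt\le\int_{\delta/2}^{\delta/2+\varepsilon s_0}y(t)\,dt\le\varepsilon s_0\,y(\delta/2).$$

This completes the proof of Lemma 2.1. $\square$

**4. Quantization of first integrals.** Here we prove Lemma 2.2.

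For part (b), we use the Helffer–Robert functional calculus ([6], Chapter 8). It states that the Weyl symbol of $g(\hat H)$ is $g(H)+O(\hbar)$. The estimate holds in the Schwartz space in case (S), and uniformly with all derivatives in case (P). In the latter case the symbol is periodic, because $g(\hat H)$ commutes with the lattice translations. We take this symbol as $f_k$. The commutator with $\hat H$ is then zero.

A function in $\mathcal D$ need not be a function of $H$ globally, and $H$ itself may be multivalued. For part (a), we use the fact that the asymptotic expansion of the functional calculus is local.

Let $*$ be the Moyal product of formal power series in $\hbar$. Define $q_{jl}$ by

$$(H-c)^{*l}(z)\big|_{c=H(z)}=\sum_{j\ge0}\hbar^jq_{jl}(z).$$

The coefficient of $\hbar^j$ distributes $2j$ derivatives among the $l$ factors, and a factor which is not differentiated vanishes at $z$. Hence $q_{jl}=0$ for $l>2j$, and $q_{j0}=0$ for $j\ge1$. Moreover, $q_{jl}$ is a polynomial in the derivatives of $H$ of positive order, so it is a function on $M$.

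For a smooth function $g$, consider the formal series

$$g_\hbar=\sum_{j\ge0}\hbar^j\sum_{l\le2j}\frac{g^{(l)}(H)}{l!}\,q_{jl}.\tag{11}$$

If $g$ is a polynomial, Taylor's formula shows that $g_\hbar$ is the same polynomial of $H$ with respect to $*$. In this case $H*g_\hbar-g_\hbar*H=0$. For general $g$, each coefficient of this commutator at a point $z$ is a linear combination of finitely many numbers $g^{(l)}(H(z))$, with coefficients independent of $g$. It vanishes for all polynomials, and therefore for all $g$.

Now let $f\in\mathcal D$, and let $D=|\nabla H|^{-2}\nabla H\cdot\nabla$. Wherever $f=g(H)$ and $\nabla H\ne0$, we have $g^{(l)}(H)=D^lf$. For $l\ge1$ this function vanishes near the critical points, so it belongs to $C_c^\infty(M)$. Thus the local series (11) agree on overlaps and define a series on $M$ with leading term $f$.

We may assume that $N$ is an integer. Let $f_k$ be this series truncated after the term $\hbar^N$. Then $f_k\to f$ in $\mathcal S$. Expand the sine in (4) by Taylor's formula. All the terms of $X_\hbar f_k$ of order at most $\hbar^N$ cancel, and the Fourier transform of the remainder has $L^1$ norm $O(\hbar^{N+1})$. Therefore

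$$\|[\hat H,\mathrm{Op}f_k]\|=O(\hbar^{N+2})=o(\varepsilon\hbar).$$

This completes the proof of Lemma 2.2. $\square$

**5. Exponentially weak noise.** In this section we prove Theorem 2. We need the following standard description of the spectrum of a symmetric double well. Its derivation is recalled in Section A.3.

Fix $E_1\in(E_0,E_*)$. Let $\kappa(x)$ be a smooth odd function which equals $\operatorname{sgn}x$ for $|x|\ge b(E_1)/2$.

LEMMA 5.1. *For small $\hbar$, the eigenvalues of $\hat H$ below $E_1$ belong to pairs $E_j^+<E_j^-$, with real normalized eigenfunctions $\psi_j^+$ even and $\psi_j^-$ odd. Let $d_j=E_j^--E_j^+$. With a suitable choice of signs, and uniformly in $j$,*

$$\|\kappa\psi_j^\pm-\psi_j^\mp\|_{L^2}=O(\hbar^\infty),\qquad \hbar\ln d_j=-S(E_j^+)+o(1).$$

Let $g$ be smooth, with compact support in $(-\infty,E_1)$. Define

$$A_g=\sum_jg(E_j^+)\big(|\psi_j^+\rangle\langle\psi_j^-|+|\psi_j^-\rangle\langle\psi_j^+|\big),$$

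$$B_g=\sum_j\frac{i\hbar\,g(E_j^+)}{d_j}\big(|\psi_j^+\rangle\langle\psi_j^-|-|\psi_j^-\rangle\langle\psi_j^+|\big).$$

The sums have $O(1/\hbar)$ terms, and each Schwartz seminorm of $\psi_j^\pm$ is bounded by a power of $1/\hbar$. By interpolation, the first estimate of Lemma 5.1 holds in each Schwartz seminorm. Hence the Weyl symbol of $A_g-\kappa(x)g(\hat H)$ is $O(\hbar^\infty)$ in $\mathcal S$. It follows that the symbol of $A_g$ converges in $\mathcal S$ to $g(H)\operatorname{sgn}x$. We also have

$$\|[\hat H,A_g]\|=\max_j|g(E_j^+)|\,d_j,\qquad \frac i\hbar[\hat H,B_g]=A_g .\tag{12}$$

Suppose first that $E_\sigma>E_0$ and that $g$ is supported in $(-\infty,E_\sigma)$. Then $S$ exceeds $\sigma$ by a positive constant at all the eigenvalues which contribute to $A_g$. By Lemma 5.1 and (12), we have $\|[\hat H,A_g]\|=o(\varepsilon\hbar)$. Thus $g(H)\operatorname{sgn}x$ is admissible.

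Suppose next that $g$ is supported in $(E_\sigma,E_*)$. Now $\varepsilon\|B_g\|$ is exponentially small in $1/\hbar$. The operators $x$ and $x^2$ are bounded, uniformly in $\hbar$, on the spectral subspace $\{\hat H\le E_*\}$. Hence $\|[x,[x,B_g]]\|\le C\|B_g\|$. By (2) and (12),

$$\operatorname{tr}(\rho_tA_g)=\varepsilon\frac d{dt}\operatorname{tr}(\rho_tB_g)+\frac\varepsilon{2\hbar^2}\operatorname{tr}\big(\rho_t[x,[x,B_g]]\big).$$

After integration against a test function of $t$, the right-hand side tends to zero. Therefore $\int w_t\,g(H)\operatorname{sgn}x=0$ for almost every $t$. This means that $w_t$ takes the same values on the two lower edges at energies above $E_\sigma$.

We have shown that $w_t$ belongs to the subspace $\mathcal U\subset\mathcal V$ of functions on $\mathbb G_\sigma$. Every function in $\mathcal D(\mathbb G_\sigma)$ is the sum of a function $g_1(H)$ and a function $g_2(H)\operatorname{sgn}x$, where $g_2$ is supported below $E_\sigma$ and the second term is absent if $E_\sigma=E_0$. Both terms are admissible. Lemma 2.3 holds for $\mathbb G_\sigma$ and $\mathcal U$, with the same proof. The argument which gave parts (a) and (b) of Theorem 1 now applies with $\mathcal A=\mathcal D(\mathbb G_\sigma)$. $\square$

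**6. Geodesic flows.** Here we prove Theorem 4.

Equation (2) is a linear equation for the kernel of $\rho_t$ on $\Sigma\times\Sigma$. Its Schrödinger part commutes with the Laplacian on $\Sigma\times\Sigma$, and its dissipative part is a sum of squares. The usual energy estimates show that smooth kernels remain smooth, and the Trotter formula shows that states remain states. As in Section 3, it is enough to prove the a priori estimates for smooth kernels.

We first obtain the analogue of Lemma 2.1. Let $\mathcal L_1$ and $\mathcal L_2$ be the parts of the dissipative term which contain the $\varphi_j$ and the $K_j$, respectively. They are self-adjoint and nonpositive for the Hilbert–Schmidt norm $\|\cdot\|_2$. Put

$$y=(2\pi\hbar)^{-n}\|\rho\|_2^2,\qquad I=(2\pi\hbar)^{-n}\hbar^{-2}\sum_j\|[L_j,\rho]\|_2^2 .$$

Then $y'=-I$. For $0<r\le1$, let $\rho'=e^{r^2\mathcal L_2}\rho$ and $\rho''=e^{r^2\mathcal L_1}\rho'$. By the spectral theorem and the triangle inequality,

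$$(2\pi\hbar)^{-n}\|\rho-\rho''\|_2^2\le Cr^2I .$$

Since the embedding is isometric, $\sum_j(\nabla\varphi_j\cdot\nabla)^2=\Delta$. Thus $\mathcal L_2$ acts on multiplication operators as $\Delta/2$. The position density $m(x)=\rho'(x,x)$ is therefore obtained from a probability density by the heat flow, and $m\le Cr^{-n}$. Since $\rho'$ is nonnegative, $|\rho'(x,x')|^2\le m(x)m(x')$.

The operator $e^{r^2\mathcal L_1}$ multiplies the kernel by $\exp(-r^2|\varphi(x)-\varphi(x')|^2/2\hbar^2)$. Consequently,

$$\|\rho''\|_2^2\le\iint m(x)m(x')e^{-r^2|\varphi(x)-\varphi(x')|^2/\hbar^2}dx\,dx'\le Cr^{-n}(\hbar/r)^n .$$

We conclude that $y\le Cr^{-2n}+Cr^2I$, which is the analogue of (7). As before,

$$y(\delta)+\int_\delta^\infty I\,dt\le C_\delta\tag{13}$$

for all $\varepsilon$, all $\hbar\le1$ and all initial states.

For $f\in C_c^\infty(T^*\Sigma)$, we have $\|\mathrm{Op}f\|_2=(2\pi\hbar)^{-n/2}(\|f\|_{L^2}+o(1))$. Therefore

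$$|\operatorname{tr}(\rho\,\mathrm{Op}f)|\le y^{1/2}(\|f\|_{L^2}+o(1)),\qquad \hbar^{-1}|\operatorname{tr}(\rho[L_j,\mathrm{Op}f])|\le I^{1/2}(\|f\|_{L^2}+o(1)).$$

By (13), the limit in (a) exists along a subsequence, and $w$ and all the $\{l_j,w\}$ are square integrable on $[t_1,t_2]\times T^*\Sigma$. The Hamiltonian fields of the $l_j$ span the tangent space at each point. Hence $w_t\in H^1_{\rm loc}$ for almost every $t$. As in Section 2, $w_t$ is nonnegative, has mass at most one, and is invariant under the geodesic flow.

If the flow is ergodic, then $w_t$ is a function of $|p|$.

Under the second assumption, we use the classical convexity of Jacobi fields. Let $F\in H^1_{\rm loc}$ be invariant. Its Hamiltonian vector field $\Xi$ is then invariant as well. Let $J_z(s)$ be the projection of $D\Phi_s(z)\Xi(z)$ to $T\Sigma$. This is a Jacobi field along the geodesic of $z$. For $\Omega=\{r_1<|p|<r_2\}$, the invariance of $\Xi$ and of the volume shows that $\int_\Omega|J_z(s)|^2dz$ does not depend on $s$. Differentiating twice at $s=0$, we get

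$$0=\int_\Omega\big(|J_z'|^2-\langle R(J_z,p)p,J_z\rangle\big)\,dz\ge\int_\Omega|J_z'|^2dz .$$

Up to sign, $J_z'(0)$ is the horizontal gradient of $F$. Thus $F$ is invariant under the flows of the horizontal lifts of all vector fields on $\Sigma$.

By the holonomy assumption, these flows generate a group which is transitive on each bundle $\{|p|=r\}$. By the orbit theorem [19], the images of the horizontal fields under this group span the tangent spaces of the bundle. They all annihilate $F$, and so $F$ is a function of $|p|$.

The operator $g(\hat H)$ commutes with $\hat H$, and is a compactly microlocalized pseudodifferential operator with principal symbol $g(H)$ [20]. Hence

$$\frac d{dt}\operatorname{tr}(\rho_tg(\hat H))=\operatorname{tr}\big(\rho_t\mathrm{Op}(\mathcal G(g(H)))\big)+O(\hbar),\tag{14}$$

uniformly in $\varepsilon$ and $t$. This completes the proof of (a).

For (b), take $\eta>0$ and a function $0\le g\le1$ which is supported in the $\eta$-neighborhood of $1/2$, with $g(1/2)=1$. By (14), every limit $w$ satisfies $\int w_tg(H)\ge1-C_\eta t$ for almost every $t$. Since $w_t$ is a function of $|p|$ with mass at most one,

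$$\Big|\int w_tf-\bar f\Big|\le C_f(\eta+C_\eta t).$$

The functions $\operatorname{tr}(\rho_t\mathrm{Op}f)$ are uniformly bounded, so their integrals over $[0,\delta]$ converge along the subsequence to $\int_0^\delta\int w_tf$. Letting $\delta\to0$ and then $\eta\to0$, we obtain (b). $\square$

## APPENDIX

**A.1. The process on the graph.** We prove Lemma 2.3.

A function $f\in\mathcal V$ is constant on almost every closed trajectory, and is constant on $\mathcal E$. Thus it is a function on $\mathbb G$. With the first term omitted if there is no ergodic component,

$$\|f\|^2=\operatorname{Area}(\mathcal E)f(h(\mathcal E))^2+\sum_{\rm edges}\int f^2T\,dE,\qquad \mathcal Q(f)=\frac12\sum_{\rm edges}\int(f')^2\alpha\,dE .$$

At a separatrix, $\alpha$ has a positive limit and $T$ is integrable. At a center of energy $E'$, we have $\alpha\asymp|E-E'|$ and $T\asymp1$. At infinity, $\alpha\asymp E$ and $T\asymp1$.

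In particular, $f$ has a limit at each end of an edge which corresponds to a separatrix. It is absolutely continuous on almost every line parallel to the $p$-axis, and in case (P) also on almost every line parallel to the $x$-axis. These lines cross each arc of a separatrix. So the values of $f$ on the two sides of the arc agree, and $f$ is continuous on $\mathbb G$, except possibly at the centers.

To approximate $f$ by functions in $\mathcal D(\mathbb G)$, we first truncate it to make it bounded. We then use a logarithmic cutoff at the centers, where $\int dE/\alpha=\infty$, and a cutoff $g(E/R)$ at infinity. Finally, we make the function constant near the remaining vertices and smooth it on the edges. This proves the density in $\mathcal V$. The density in $C_0(\mathbb G)$ is clear.

The form $(\mathcal Q,\mathcal V)$ is a Dirichlet form, so its resolvent $R_\lambda$ is positive and $\lambda R_\lambda$ contracts $L^\infty$. For $f\in\mathcal D(\mathbb G)$, the function $u=R_\lambda f$ satisfies $(\alpha u')'=2T(\lambda u-f)$ on each edge. At a center, $\alpha u'$ therefore has a limit, which is zero because $\mathcal Q(u)<\infty$. Thus $u'$ is bounded there. At infinity $u\to0$, since $u$ and $u'$ are square integrable. Hence $R_\lambda$ preserves $C_0(\mathbb G)$.

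Each $f\in\mathcal D(\mathbb G)$ belongs to the domain of the generator, and $\mathcal Lf$ is the conditional expectation of $\Delta_*f/2$ given $h$. Therefore

$$\|\lambda R_\lambda f-f\|_\infty\le\|\Delta_*f\|_\infty/2\lambda .$$

The Hille–Yosida theorem completes the proof. Integration by parts gives the generator and the gluing conditions stated in Section 1. $\square$

**A.2. Strong convergence.** We prove Theorem 1(c).

We first note that if $\|\nabla W^k_{t_k}\|$ is bounded and the times $t_k>0$ stay in a compact subset of $(0,\infty)$, then the sequence $W^k_{t_k}$ is precompact in $L^2(M)$. In case (P) this is Rellich's theorem. In case (S) we must also control the tails. Let $\Gamma_r$ be the Gaussian of variance $r^2>\hbar$. Then $\|W-W*\Gamma_r\|\le Cr\|\nabla W\|$. The function $W*\Gamma_r$ is the convolution of $\mu$ with a Gaussian, so it is nonnegative and at most $Cr^{-2}$. Since the measures $\mu^k_{t_k}$ are tight, its $L^2$ norm outside a large ball is small.

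Fix $t>0$ and $\delta\in(0,t)$. By Lemma 2.1 and the Hardy–Littlewood maximal inequality, there are a constant $\Lambda$ and times $t_k\in(t-\delta,t)$ such that

$$\|\nabla W^k_{t_k}\|^2\le\Lambda,\qquad\frac1L\int_0^L\|\nabla W^k_{t_k+\varepsilon_ks}\|^2ds\le\Lambda\quad\text{for all }L>0 .$$

Any subsequence has a further subsequence along which $t_k\to t_*$ and $W^k_{t_k}\to u$ in $L^2(M)$.

The generators $-X_\hbar+\frac\varepsilon2\Delta_*$ converge to $-X$ on $C_c^\infty(M)$, which is a core for $X$. By the Trotter–Kato theorem, $W^k_{t_k+\varepsilon_ks}\to u\circ\Phi_{-s}$ in $L^2(M)$ for each $s\ge0$. By Fatou's lemma,

$$\frac1L\int_0^L\|\nabla(u\circ\Phi_{-s})\|^2ds\le\Lambda\qquad\text{for all }L>0.\tag{15}$$

The projection of $u$ onto an eigenspace of $X$ is the limit of the averages of $e^{i\lambda s}u\circ\Phi_{-s}$. By (15), it belongs to $H^1(M)$, and so it vanishes unless $\lambda=0$. Thus $u=u_0+u_c$, where $u_0$ is invariant and $u_c$ lies in the continuous spectral subspace.

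By Wiener's theorem, $u_c\circ\Phi_{-s}\to0$ weakly along a set of times of density one. By (15), the functions $u\circ\Phi_{-s}$ are bounded in $H^1(M)$ on a set of times of lower density at least $1/2$. On this set they are precompact in $L^2(M)$; in case (S), we use here that the flow preserves the energy. Hence $u_c\circ\Phi_{-s}\to0$ in norm along some sequence of times, and so $u_c=0$.

We have shown that $u\in\mathcal V$. Testing against $\mathcal D(\mathbb G)$ and using Lemma 2.4, we get $u=w_{t_*}$. The norm $\|W^k_t\|$ is nonincreasing in $t$, and therefore

$$\limsup_k\|W_t^k\|\le\sup_{t-\delta\le t_*\le t}\|w_{t_*}\| .$$

The right-hand side tends to $\|w_t\|$ as $\delta\to0$. On the other hand, $\int W_t^kw_t\to\|w_t\|^2$ by Lemmas 2.3 and 2.4. It follows that $\|W^k_t-w_t\|\to0$.

In case (S), let $\tilde\rho=\int w_t(z)|z\rangle\langle z|\,dz$. Its Wigner function $\tilde W$ tends to $w_t$ in $L^2(M)$. Let $G=g(\hat H/R)$, with $g$ as in the proof of Theorem 1. For every state $\rho$,

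$$\|\rho-G\rho G\|_{\rm tr}\le2\big(\operatorname{tr}\rho(1-G)\big)^{1/2} .$$

By tightness, the upper limit of the right-hand side is small for large $R$, both for $\rho_t$ and for $\tilde\rho$. For fixed $R$, we have $\|G\|_2^2\le C_R/\hbar$. Therefore

$$\|G(\rho_t-\tilde\rho)G\|_{\rm tr}\le\|G\|_2\,\|\rho_t-\tilde\rho\|_2\le C_R'\|W_t-\tilde W\|\to0 .$$

This completes the proof. $\square$

**A.3. Splitting of the eigenvalues.** We recall the derivation of Lemma 5.1 (see [6] for the general theory).

By Agmon's estimate, the eigenfunctions are exponentially small on $\{|x|\le b(E_1)/2\}$. After a cutoff, their restrictions to $x>0$ are quasimodes of a single-well operator. By the Bohr–Sommerfeld rule, the eigenvalues of that operator below $E_1$ are at least $c\hbar$ apart. Conversely, each of its eigenfunctions gives one even and one odd quasimode of $\hat H$. This yields the pairs and the first estimate of the lemma. It also shows that $\int_0^\infty\psi_j^+\psi_j^-\,dx\to1/2$.

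Integrating the Wronskian, we obtain

$$d_j\int_0^\infty\psi_j^+\psi_j^-\,dx=\frac{\hbar^2}2\,\psi_j^+(0)\,(\psi_j^-)'(0).\tag{16}$$

Let $\psi$ be either eigenfunction, with eigenvalue $E$, and let $N(x)=(\psi^2+\hbar^2\psi'^2)^{1/2}$. Fix a small $\eta>0$. On $[0,b(E)-\eta]$, the function $V-E$ is bounded away from zero, and $\psi(0)\psi'(0)=0$. The Riccati equation for $\hbar\psi'/\psi$ gives

$$\hbar\ln\frac{N(b(E)-\eta)}{N(0)}=\int_0^{b(E)-\eta}\sqrt{2(V-E)}\,dx+o(1).$$

Within distance $\eta$ of a turning point, $\hbar\ln N$ changes by $O(\eta)$, by Gronwall's inequality. In the rest of the well, $N$ changes by a bounded factor. Beyond the outer turning point, $\psi$ decays.

Since $\psi$ is normalized and $\eta$ is arbitrary, we get $\hbar\ln N(0)=-S(E)/2+o(1)$. Substituting this into (16) gives the second estimate of the lemma. $\square$

## REFERENCES

[1] Arnold, V. I. (1991). Topological and ergodic properties of closed 1-forms with incommensurable periods. *Funct. Anal. Appl.* **25**.

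[2] Arteaga, D., Calzetta, E., Roura, A. and Verdaguer, E. (2003). Activation-like processes at zero temperature. arXiv:quant-ph/0303075.

[3] Barret, F. and von Renesse, M.-K. (2014). Averaging principle for diffusion processes via Dirichlet forms. *Potential Anal.* **41**.

[4] Berestycki, H., Hamel, F. and Nadirashvili, N. (2005). Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena. *Comm. Math. Phys.* **253**.

[5] Constantin, P., Kiselev, A., Ryzhik, L. and Zlatoš, A. (2008). Diffusion and mixing in fluid flow. *Ann. of Math.* **168**.

[6] Dimassi, M. and Sjöstrand, J. (1999). *Spectral Asymptotics in the Semi-Classical Limit*. Cambridge Univ. Press.

[7] Dolgopyat, D. and Koralov, L. (2008). Averaging of Hamiltonian flows with an ergodic component. *Ann. Probab.* **36**.

[8] Dolgopyat, D. and Koralov, L. (2013). Averaging of incompressible flows on two-dimensional surfaces. *J. Amer. Math. Soc.* **26**.

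[9] Eswarathasan, S. and Rivière, G. (2017). Perturbation of the semiclassical Schrödinger equation on negatively curved surfaces. *J. Inst. Math. Jussieu* **16**.

[10] Fannjiang, A., Nonnenmacher, S. and Wołowski, L. (2006). Relaxation time of quantized toral maps. *Ann. Henri Poincaré* **7**.

[11] Freidlin, M. I. and Wentzell, A. D. (1998). *Random Perturbations of Dynamical Systems*, 2nd ed. Springer, New York.

[12] Galkowski, J. and Zworski, M. (2024). Classical–quantum correspondence in Lindblad evolution. arXiv:2403.09345.

[13] Hérau, F. (2007). Short and long time behavior of the Fokker–Planck equation in a confining potential and applications. *J. Funct. Anal.* **244**.

[14] Hernández, F., Ranard, D. and Riedel, C. J. (2023). Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians. arXiv:2307.05326.

[15] Hernández, F., Ranard, D. and Riedel, C. J. (2025). The threshold for quantum-classical correspondence is $D\sim\hbar^{4/3}$. arXiv:2512.17623.

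[16] Nash, J. (1958). Continuity of solutions of parabolic and elliptic equations. *Amer. J. Math.* **80**.

[17] Simons, J. (1962). On the transitivity of holonomy systems. *Ann. of Math.* **76**.

[18] Smith, H. F. (2026). Lindblad evolution with subelliptic diffusion. arXiv:2601.04489.

[19] Sussmann, H. J. (1973). Orbits of families of vector fields and integrability of distributions. *Trans. Amer. Math. Soc.* **180**.

[20] Zworski, M. (2012). *Semiclassical Analysis*. Amer. Math. Soc., Providence, RI.
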